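\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand{\d}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{A Short Proof of Point Source Identifiability in Subdiffusion via Elliptic Unique Continuation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Jin, Kian, Sadaka and Zhou proved that, in two and three dimensions, the point sources of a subdiffusion model, their time-dependent strengths and the initial condition are determined by the solution on an arbitrarily small subdomain during an arbitrarily short final time interval. Their proof combines a local regularity theory for singular sources with a unique continuation theorem for time-fractional equations, which rests on pseudo-differential Carleman estimates. We give a short proof that needs neither. A contour integral of the Laplace transform turns the solution into a solution of an elliptic equation in one more variable, and an explicit entire function removes the unknown initial condition from that equation. Classical elliptic unique continuation then applies. The argument is local, and the strengths need only be square integrable.\\
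\textbf{Keywords}: subdiffusion, point source identification, unique continuation, a posteriori measurement
\end{abstract}

\section{Introduction}

This note concerns the recovery of point sources in the subdiffusion model studied in \cite{HJKSZ}. Let $\Omega\subset\R^d$, $d=2,3$, be a bounded connected open set of class $C^2$, and let
\[
\A f=-\dv(a\nabla f)+b\cdot\nabla f+qf,\qquad
\A^*f=-\dv(a\nabla f)-\dv(bf)+qf.
\]
All coefficients are real and depend on $x$ only. The matrix $a$ is smooth, symmetric and uniformly positive definite on $\overline\Omega$, while $b\in C^1(\overline\Omega;\R^d)$ and $0\le q\in C^1(\overline\Omega)$. We also fix a positive weight $\rho\in C^\infty(\overline\Omega)$, an order $\alpha\in(0,1)$ and a time $T>0$. For $\gamma\in(0,1)$ we write
\[
I^\gamma f(t)=\frac1{\Gamma(\gamma)}\int_0^t(t-s)^{\gamma-1}f(s)\,\d s
\qquad\mbox{and}\qquad D_t^\alpha=\partial_tI^{1-\alpha}.
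\]
With the Caputo derivative $\partial_t^\alpha u=D_t^\alpha(u-u_0)$, the model reads
\begin{equation}\label{ibvp}
\left\{\begin{aligned}
\rho\,\partial_t^\alpha u+\A u&=\sum_{k=1}^N\lambda_k(t)\delta_{x_k}, &&\mbox{in }\Omega\times(0,T),\\
u&=0,&&\mbox{on }\partial\Omega\times(0,T),\\
u&=u_0,&&\mbox{in }\Omega\times\{0\}.
\end{aligned}\right.
\end{equation}
Solutions are taken in the transposition sense, recalled in Definition \ref{def}. The inverse problem is to find $u_0$ and the pairs $(x_k,\lambda_k)$ from the values of $u$ on a small subdomain shortly before the time $T$. It has at most one solution.

\begin{theorem}\label{main}
For $j=1,2$, let $x_1^j,\ldots,x_{N_j}^j$ be distinct points of $\Omega$, let $\lambda_1^j,\ldots,\lambda_{N_j}^j$ be nonzero elements of $L^2(0,T)$, and let $u_0^j\in H_0^1(\Omega)$. Denote by $u_j$ the corresponding solution of \eqref{ibvp}. Suppose that
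\[
u_1=u_2\quad\mbox{in }\omega\times(T-\epsilon,T)
\]
for some nonempty open set $\omega\subset\Omega$ and some $\epsilon\in(0,T)$. Then $u_0^1=u_0^2$, $N_1=N_2$, and there is a permutation $\pi$ such that $x_k^1=x_{\pi(k)}^2$ and $\lambda_k^1=\lambda_{\pi(k)}^2$ for all $k$.
\end{theorem}

This is the main result of Huang, Jin, Kian, Sadaka and Zhou \cite[Theorem 1.1]{HJKSZ}, except that they require the strengths to lie in the smaller fractional Sobolev space $H_\alpha(0,T)$. We deduce it from the following local statement, which involves no boundary condition and no derivative of $u$. Here and below $\langle f,g\rangle=\int fg\,\d x$, without complex conjugation.

\begin{theorem}\label{ucp}
Let $\OO\subset\Omega$ be open and connected. Let $u\in L^2(0,T;L^2(\OO))$ and $u_0\in L^2(\OO)$ satisfy, for every $\psi\in C_0^\infty(\OO)$,
\begin{equation}\label{weak}
\langle u(t)-u_0,\rho\psi\rangle+I^\alpha\langle u,\A^*\psi\rangle(t)=0\quad\mbox{for a.e. }t\in(0,T).
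\end{equation}
If $u=0$ in $\omega\times(T-\epsilon,T)$ for some nonempty open set $\omega\subset\OO$ and some $\epsilon\in(0,T)$, then $u_0=0$ in $\OO$ and $u=0$ in $\OO\times(0,T)$.
\end{theorem}

The only earlier proof of Theorem \ref{main} known to us is that of \cite{HJKSZ}. It first uses a fundamental solution of $\A$ to show that $u$ is a strong solution away from the sources; this is where $\lambda_k\in H_\alpha(0,T)$ is needed. It then extends the data to $(0,T)$ by continuing a Laplace transform up to its branch cut. Finally it adapts and applies the unique continuation theorem of Lin and Nakamura \cite{LN21}. That theorem builds on \cite{LN19}, and its proof uses subelliptic estimates for pseudo-differential operators and Carleman estimates in three systems of Holmgren type coordinates.

We keep the overall plan of \cite{HJKSZ}, namely memory effect followed by unique continuation. However, the regularity theory is no longer needed, the memory effect takes a few lines, and the fractional unique continuation is proved here in full. From the theory of partial differential equations we use only two textbook facts on second-order elliptic operators, stated as (E1) and (E2) in Section \ref{ssec:lift}.

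Several of the ideas have precedents. The memory effect is known \cite{KJ,JK,KLY}, and we claim no novelty for Lemma \ref{memory}. Landis and Oleinik \cite{LO} and F.-H.~Lin \cite{Lin} reduced parabolic unique continuation to the elliptic case by adding a variable. Lemma \ref{lift} is a fractional version of this device, and is also akin to the transmutation in \cite{EZ}. Rapidly decaying entire multipliers are a classical tool, going back to the moment method of control theory \cite{FR} and beyond. The closest results to Theorem \ref{ucp}, apart from \cite{LN21}, are those of Li and Yamamoto \cite{LY} and of Li, Liu and Yamamoto \cite{LLY}. They treat an unknown initial value in one dimension by the Laplace transform and the Phragm\'en--Lindel\"of principle, and rely on the theta function and on Sturm--Liouville asymptotics, respectively. The Laplace transform argument of \cite{JLLY} works in any dimension, but requires a homogeneous problem in all of $\Omega$, which excludes unknown sources. What we add is the multiplier of Lemma \ref{mult} and its use to eliminate $u_0$ locally.

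Section \ref{sec:direct} puts the direct problem in integral form and treats the memory effect. Both theorems are proved in Section \ref{sec:proof}. The letters $C$ and $c$ stand for positive constants whose values may vary, and complex powers are principal values.

\section{Analysis of the direct problem}\label{sec:direct}

\subsection{Solution in the transposition sense}

For a Hilbert space $X$, the space $H_\alpha(0,T;X)$ is the range of $I^\alpha$ on $L^2(0,T;X)$, and $D_t^\alpha$ is the inverse of $I^\alpha$ on this range; see \cite[Chapter 2]{KRY} for the description as a Sobolev space. Put $Y=L^2(0,T;H^2(\Omega)\cap H_0^1(\Omega))$. The notion of solution is that of \cite[Section 2.1]{HJKSZ}.

\begin{defn}\label{def}
A solution of \eqref{ibvp} in the transposition sense is a sum $u=\tilde v+v$ with the following properties. The function $\tilde v\in Y$ satisfies $\tilde v-u_0\in H_\alpha(0,T;L^2(\Omega))$ and $\rho D_t^\alpha(\tilde v-u_0)+\A\tilde v=0$. The function $v\in L^2(0,T;L^2(\Omega))$ satisfies
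\[
\int_0^T\big\langle v(t),(\rho D_t^\alpha w+\A^*w)(T-t)\big\rangle\,\d t=\sum_{k=1}^N\int_0^T\lambda_k(t)w(x_k,T-t)\,\d t
\]
for all $w\in Y\cap H_\alpha(0,T;L^2(\Omega))$.
\end{defn}

Such a solution exists and is unique \cite[Section 2.1]{HJKSZ}, but we use only the definition, through the next identity.

\begin{lemma}\label{integral}
If $u$ solves \eqref{ibvp}, then for every $\psi\in C_0^\infty(\Omega)$,
\begin{equation}\label{volterra}
\langle u-u_0,\rho\psi\rangle+I^\alpha\langle u,\A^*\psi\rangle=\sum_{k=1}^N\psi(x_k)I^\alpha\lambda_k\quad\mbox{a.e. in }(0,T).
\end{equation}
\end{lemma}
\begin{proof}
Pairing the equation for $\tilde v$ with $\psi$ and applying $I^\alpha$ gives $\langle\tilde v-u_0,\rho\psi\rangle+I^\alpha\langle\tilde v,\A^*\psi\rangle=0$. For $v$, take $w(x,t)=\psi(x)I^\alpha\chi(t)$ with $\chi\in C_0^\infty(0,T)$, so that $D_t^\alpha w=\psi\chi$. Since convolution is associative, we obtain
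\[
\int_0^T\Big(\langle v,\rho\psi\rangle+I^\alpha\langle v,\A^*\psi\rangle-\sum_{k=1}^N\psi(x_k)I^\alpha\lambda_k\Big)(t)\,\chi(T-t)\,\d t=0.
\]
As $\chi$ is arbitrary, the bracket vanishes. Adding the two identities gives \eqref{volterra}.
\end{proof}

\subsection{Memory effect}

\begin{lemma}\label{memory}
Under the hypotheses of Theorem \ref{ucp}, $u=0$ in $\omega\times(0,T)$.
\end{lemma}
\begin{proof}
Let $\psi\in C_0^\infty(\omega)$, $T_0=T-\epsilon$ and $g=\langle u,\A^*\psi\rangle$. Both $g$ and $\langle u,\rho\psi\rangle$ vanish on $(T_0,T)$. On that interval \eqref{weak} therefore becomes
\[
\frac1{\Gamma(\alpha)}\int_0^{T_0}(t-s)^{\alpha-1}g(s)\,\d s=\langle u_0,\rho\psi\rangle .
\]
By analyticity this holds for all $t>T_0$, and letting $t\to\infty$ gives $\langle u_0,\rho\psi\rangle=0$. Now expand $(1-s/t)^{\alpha-1}$ in powers of $s/t$. All the coefficients are positive, so $\int_0^{T_0}s^ng(s)\,\d s=0$ for every $n\ge0$. Thus $g=0$ by the Weierstrass theorem, and \eqref{weak} gives $\langle u,\rho\psi\rangle=0$ on $(0,T)$.
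\end{proof}

\section{The proofs of the main theorems}\label{sec:proof}

\subsection{Reduction to an elliptic equation}\label{ssec:lift}

We shall use two classical facts. Let $L$ be a second-order elliptic operator with real smooth coefficients on a connected open set $X\subset\R^n$.
\begin{itemize}
\item[(E1)] If $U$ is a distribution and $LU\in H^s_{\rm loc}(X)$ for some $s\in\R$, then $U\in H^{s+2}_{\rm loc}(X)$ \cite[Theorem 6.33]{Fo}.
\item[(E2)] If $U\in H^2_{\rm loc}(X)$ satisfies $|LU|\le C(|U|+|\nabla U|)$ a.e.\ and vanishes on a nonempty open set, then $U=0$ in $X$; see \cite{Ar} and \cite[Theorem 17.2.6]{Ho}.
\end{itemize}

Let $u$ and $u_0$ be as in Theorem \ref{ucp}, and extend $u$ by zero for $t>T$. Its Laplace transform $\widehat u(p)=\int_0^Te^{-pt}u(t)\,\d t$ is an entire function with values in $L^2(\OO)$, bounded for $\Re p\ge0$. We call a holomorphic function $m$ on $\{\Re p>0\}$ \emph{admissible} if, for some $C,\kappa>0$,
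\begin{equation}\label{adm}
|m(p)|\le C\exp\big(T\,\Re p-\kappa|p|^{\alpha/2}\big),\quad \Re p\ge1 .
\end{equation}
Admissibility is preserved under multiplication by a real power of $p$, and by $\cos(yp^{\alpha/2})$ when $|y|<\kappa$. For admissible $m$ we define
\[
J(m)=\frac1{2\pi i}\int_{\Re p=1}m(p)\widehat u(p)\,\d p\in L^2(\OO),\qquad
K(m)=\frac1{2\pi i}\int_{\Re p=1}m(p)p^{\alpha-1}\,\d p\in\C .
\]
For $f\in L^2(\OO)$, the symbol $\A f$ means the distribution $\psi\mapsto\langle f,\A^*\psi\rangle$.

\begin{lemma}\label{lift}
Assume the hypotheses of Theorem \ref{ucp}, and let $m$ be admissible. Then
\begin{equation}\label{ident}
\A J(m)+\rho J(p^\alpha m)=K(m)\,\rho u_0\quad\mbox{in }\OO .
\end{equation}
If moreover $K\big(m\cos(yp^{\alpha/2})\big)u_0=0$ for all real $y$ near $0$, then $J(m)=0$.
\end{lemma}
\begin{proof}
Fix $\psi\in C_0^\infty(\OO)$, and let $r(t)$ be the left-hand side of \eqref{weak}, now defined for a.e.\ $t>0$. Its Laplace transform satisfies
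\[
p^\alpha\widehat r(p)=\langle\widehat u(p),\A^*\psi\rangle+p^\alpha\langle\widehat u(p),\rho\psi\rangle-p^{\alpha-1}\langle u_0,\rho\psi\rangle .
\]
Since $e^{-t}r\in L^1(0,\infty)$ and $r=0$ on $(0,T)$, we have $|\widehat r(p)|\le Ce^{-T\Re p}$ for $\Re p\ge1$. By \eqref{adm}, the function $mp^\alpha\widehat r$ decays faster than any power of $|p|$ in that half-plane. Its integral over $\Re p=1$ therefore vanishes by Cauchy's theorem, and this is \eqref{ident}.

For the second claim, choose $y_0\in(0,\kappa)$ such that the hypothesis holds for $|y|<y_0$, and set
\[
U(\cdot,y)=J\big(m\cos(yp^{\alpha/2})\big),\quad |y|<y_0 .
\]
This is a smooth function of $y$ with values in $L^2(\OO)$, and $\partial_y^2U=-J\big(p^\alpha m\cos(yp^{\alpha/2})\big)$. Hence \eqref{ident} gives $\A U-\rho\,\partial_y^2U=0$ in $X=\OO\times(-y_0,y_0)$. In terms of the elliptic operator $L=\dv_x(a\nabla_x)+\rho\,\partial_y^2$, this says
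\[
LU=\dv_x(bU)+(q-\dv b)U\in H^{-1}_{\rm loc}(X).
\]
By (E1), $U\in H^1_{\rm loc}(X)$. Then $LU=b\cdot\nabla_xU+qU\in L^2_{\rm loc}(X)$, so $U\in H^2_{\rm loc}(X)$. Lemma \ref{memory} shows that $U=0$ in $\omega\times(-y_0,y_0)$. Thus $U=0$ by (E2), and $J(m)=U(\cdot,0)=0$.
\end{proof}

\subsection{An entire multiplier}

When $u_0=0$, the second part of Lemma \ref{lift} applies to every admissible $m$. To handle $u_0\ne0$, we look for $m$ that is an entire function of $z=p^\alpha$, so that $K$ can be computed by closing the contour to the left in the $z$-plane. The permitted growth in that plane is described by
\[
\sigma(z)=\begin{cases}\Re z^{1/\alpha},&|\arg z|\le\alpha\pi/2,\\ 0,&\mbox{otherwise}.\end{cases}
\]
Note that $\sigma(p^\alpha)=\Re p$ for $\Re p\ge0$, and that $\sigma(\eta z)=\eta^{1/\alpha}\sigma(z)$ for $\eta>0$.

\begin{lemma}\label{mult}
Let $\mu=1/(1-\alpha)$. The function
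\[
M(z)=\int_0^\infty\exp\Big(zs-(1+s)^\mu-s-\frac1s\Big)\,\d s
\]
is entire, and $M(0)>0$. There are constants $\kappa_0>0$ and $C_n>0$ such that
\begin{equation}\label{Mbound}
|M^{(n)}(z)|\le C_n\exp\big(\sigma(z)-\kappa_0|z|^{1/2}\big),\quad z\in\C,\ n\ge0 .
\end{equation}
\end{lemma}
\begin{proof}
Young's inequality gives $|z|s\le\alpha|z|^{1/\alpha}+(1+s)^\mu$. Hence $M$ is entire, $M^{(n)}$ is obtained by inserting $s^n$ in the integrand, and
\begin{equation}\label{young}
|M^{(n)}(z)|\le n!\exp\big(\alpha|z|^{1/\alpha}\big).
\end{equation}
Clearly $M(0)>0$.

We first prove \eqref{Mbound} for $|\arg z|\ge\alpha\pi/2$. By conjugation we may assume $\alpha\pi/2\le\arg z\le\pi$. Put
\[
\beta=\frac{\pi}{2\mu}=\frac{(1-\alpha)\pi}2,\qquad s_*=1+2i\tan\beta .
\]
Then $\arg(1+s_*)=\beta<\arg s_*<\pi/2$. So $\arg z+\beta$ lies in $[\frac\pi2,\frac{3\pi}2]$, and $\arg z+\arg s_*$ lies in a fixed compact subset of $(\frac\pi2,\frac{3\pi}2)$. This gives
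\begin{equation}\label{angles}
\Re(ze^{i\beta})\le0\quad\mbox{and}\quad\Re(zs_*)\le-c|z| .
\end{equation}
We replace the path $(0,\infty)$ by the segment $(0,s_*]$ followed by the ray $s_*+e^{i\beta}[0,\infty)$. On and between the two paths we have $\Re s>0$ and $0\le\arg(1+s)\le\beta$. Therefore $\Re(1/s)>0$ and $\Re(1+s)^\mu\ge0$ there, and the integrand is bounded near $s=0$. On the connecting arcs $1+s=Re^{i\theta}$, $0\le\theta\le\beta$, we have $\cos(\arg z+\theta)\le\beta-\theta$ and $\cos(\mu\theta)\ge(\beta-\theta)/\beta$. Hence, for large $R$,
\[
\Re\big[z(1+s)-(1+s)^\mu\big]\le(\beta-\theta)\big(|z|R-R^\mu/\beta\big)\le0 .
\]
Owing to the factor $e^{-s}$, the integrals over the arcs tend to zero as $R\to\infty$, which justifies the change of path.

On the segment $s=\tau s_*$, $0<\tau\le1$, \eqref{angles} gives
\[
\Re(zs-1/s)\le-c\big(|z|\tau+1/\tau\big)\le-2c|z|^{1/2}.
\]
On the ray it gives $\Re(zs-1/s)\le-c|z|\le c-c|z|^{1/2}$. Since $s^ne^{-s}$ is integrable along the new path, there is $\kappa_0>0$, depending only on $\alpha$, such that
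\begin{equation}\label{outside}
|M^{(n)}(z)|\le C_n\exp\big(-2\kappa_0|z|^{1/2}\big),\quad|\arg z|\ge\alpha\pi/2 .
\end{equation}

The remaining points are $z=p^\alpha$ with $\Re p>0$. The function $M^{(n)}(p^\alpha)\exp(-p+2\kappa_0p^{\alpha/2})$ is holomorphic in this half-plane and continuous on its closure. It is bounded on the imaginary axis by \eqref{outside}. By \eqref{young}, it is bounded on the positive real axis and is $O(e^{C|p|})$ throughout. The Phragm\'en--Lindel\"of principle states that a function of exponential type in a quadrant is bounded if it is bounded on the two sides \cite[Chapter 4, Theorem 3.4]{SS}. So our function is bounded for $\Re p\ge0$. As $\Re p^{\alpha/2}\ge\frac12|p|^{\alpha/2}$, the bound \eqref{Mbound} follows.
\end{proof}

\subsection{The proof of Theorem \ref{ucp}}

\begin{proof}
We proceed in three steps. In the first two, $0<\eta<T^\alpha$, so that \eqref{Mbound} gives
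\begin{equation}\label{scaled}
|M^{(n)}(\eta z)|\le C_n\exp\big(T\sigma(z)-\kappa_0\eta^{1/2}|z|^{1/2}\big).
\end{equation}
In particular, $M^{(n)}(\eta p^\alpha)$ is admissible.

\medskip
\noindent\textbf{Step 1:} We show that
\begin{equation}\label{vanish}
J\big(M^{(n)}(\eta p^\alpha)\big)=0,\quad n\ge0 .
\end{equation}
The substitution $z=p^\alpha$ maps the line $\Re p=1$ onto the positively oriented boundary of the region $D=\{\sigma<1\}$, which contains $0$. Let $F$ be an entire function with $|F(z)|\le C\exp(T\sigma(z)-c|z|^{1/2})$. Then $F$ decays rapidly in $\overline D$, and the residue theorem gives, for every integer $l\ge0$,
\begin{equation}\label{res}
K\big(p^{-l\alpha}F(p^\alpha)\big)=\frac1{2\pi i\alpha}\int_{\partial D}\frac{F(z)}{z^l}\,\d z=\frac1\alpha\operatorname*{Res}_{z=0}\frac{F(z)}{z^l}.
\end{equation}
Take $l=0$ and $F(z)=M^{(n)}(\eta z)\cos(y\sqrt z)$ with $|y|<\kappa_0\eta^{1/2}$. This function is entire because the cosine is even, and it has the required bound by \eqref{scaled}. So $K(F(p^\alpha))=0$, and Lemma \ref{lift} yields \eqref{vanish}.

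\medskip
\noindent\textbf{Step 2:} We show that $u_0=0$. For $n\ge0$ let
\[
w_n(\eta)=J\big(p^{-n\alpha}M(\eta p^\alpha)\big).
\]
By \eqref{scaled} we may differentiate in $\eta$ under the integral sign, and \eqref{vanish} says that the $n$th derivative of $w_n$ is zero. Thus $w_0=0$, and each $w_n$ is a polynomial in $\eta$ with coefficients in $L^2(\OO)$. In particular, $W_n=\lim_{\eta\to0}w_n(\eta)$ exists in $L^2(\OO)$. By \eqref{ident} and \eqref{res},
\[
\A w_{n+1}(\eta)+\rho w_n(\eta)=\frac{\eta^nM^{(n)}(0)}{\alpha\,n!}\,\rho u_0,\quad n\ge0 .
\]
Letting $\eta\to0$, we find
\begin{equation}\label{chain}
\A W_1=\alpha^{-1}M(0)\,\rho u_0\qquad\mbox{and}\qquad\A W_{n+1}=-\rho W_n,\quad n\ge1 .
\end{equation}
Now let $n\alpha>1$. Since $|M(\eta p^\alpha)|\le C_0e^T$ on $\Re p=1$, dominated convergence gives
\[
W_n=\frac{M(0)}{2\pi i}\int_{\Re p=1}p^{-n\alpha}\widehat u(p)\,\d p .
\]
Closing the contour to the right, where $\widehat u$ is bounded, shows that $W_n=0$. By descending induction in \eqref{chain} we get $W_1=0$. Since $M(0)>0$, it follows that $u_0=0$.

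\medskip
\noindent\textbf{Step 3:} We show that $u=0$. As $u_0=0$, Lemma \ref{lift} gives $J(m)=0$ for every admissible $m$. Choose $m(p)=\exp(tp-\eta p^{1/2})$ with $t\in(0,T)$ and $\eta>0$. This is admissible because $\Re p^{1/2}\ge\frac12|p|^{\alpha/2}$ for $\Re p\ge1$. We obtain
\[
\frac1{2\pi}\int_\R e^{i\xi t}e^{-\eta(1+i\xi)^{1/2}}\,\widehat u(1+i\xi)\,\d\xi=0,\quad 0<t<T .
\]
By Plancherel's theorem, the left-hand side tends to $e^{-t}u(t)$ in $L^2(0,T;L^2(\OO))$ as $\eta\to0$. Hence $u=0$.
\end{proof}

\subsection{The proof of Theorem \ref{main}}

\begin{proof}
Let $S$ be the finite set of all the points $x_k^j$, $j=1,2$. The set $\OO=\Omega\setminus S$ is connected because $d\ge2$. By Lemma \ref{integral}, the functions $u=u_1-u_2$ and $u_0=u_0^1-u_0^2$ satisfy \eqref{weak} in $\OO$. Theorem \ref{ucp}, applied with $\omega\setminus S$, shows that $u_1=u_2$ and $u_0^1=u_0^2$ almost everywhere. Returning to \eqref{volterra} and applying $D_t^\alpha$, we get
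\[
\sum_{k=1}^{N_1}\psi(x_k^1)\lambda_k^1=\sum_{k=1}^{N_2}\psi(x_k^2)\lambda_k^2,\quad\psi\in C_0^\infty(\Omega).
\]
Take $\psi$ equal to $1$ at one point of $S$ and to $0$ at the others. Since no strength is zero, that point occurs in both families, and with the same strength. This gives $N_1=N_2$ and the permutation $\pi$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{ucp} works in every dimension $d\ge1$ and does not use the sign of $q$. It does require coefficients that are independent of time. We therefore make no claim about the separate one-dimensional result \cite[Theorem 1.2]{HJKSZ}, which allows time-dependent coefficients.
\end{remark}

\section{Conclusion}

The identifiability of point sources and initial data from a posteriori internal measurements has been reduced to unique continuation for a single elliptic equation. The reduction uses only the integral form of the model and one explicit entire function. It needs no regularity theory for the direct problem and no Carleman estimate for the fractional operator, and it covers all square integrable strengths. Since elliptic unique continuation has quantitative forms, it would be natural to examine whether the same reduction gives stability estimates.

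\end{document}
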